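# A direct proof of Shelah's theorem on Grinblat's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a measurable cardinal $\kappa$, Shelah constructed a model with Q-sets in which $\kappa<2^{\aleph_0}$ carries a $\kappa$-complete ideal with $\sigma$-centered quotient. We give a short, self-contained proof of his theorem. We write down countably many filters and check directly that their union is the family of positive sets. The proof needs no elementary embedding, no quotient forcing and no rearrangement of an iteration.

## 1. Introduction

A subset of a forcing is *centered* if each of its finite subsets has a lower bound in the forcing. A forcing is *$\sigma$-centered* if it is a union of countably many centered sets. A set of reals is a *Q-set* if each of its subsets is a relative $G_\delta$.

Grinblat asked whether an uncountable Q-set can coexist with a countably complete ideal, on a cardinal below the continuum, whose quotient algebra is $\sigma$-centered. The ideal is understood to be proper and to contain all singletons. Shelah answered the question as follows.

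**Theorem** (Shelah [8, Claim 1.2]). *Let $\kappa$ be measurable, let $D$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ with dual ideal $I$, and let $\chi=\chi^\kappa>\kappa$. There is a ccc forcing $\mathbb P$ of cardinality $\chi$ such that the following hold in every $\mathbb P$-generic extension $V[G]$.*

*(i) $2^{\aleph_0}=\chi$.*

*(ii) For every $\sigma$-centered forcing of cardinality $<\kappa$, and every family of fewer than $\operatorname{cf}\chi$ dense subsets of it, some filter meets all these sets. Consequently every set of reals of cardinality $<\kappa$ is a Q-set.*

*(iii) The ideal $J$ generated by $I$ is $\kappa$-complete, and $\mathcal P(\kappa)\setminus J$ is a union of countably many filters. In particular, $\mathcal P(\kappa)/J$ is $\sigma$-centered.*

Shelah takes $D$ to be normal. We do not use normality.

### The known proof

The only earlier proof I know is Shelah's. He iterates small $\sigma$-centered forcings with finite support. Clauses (i) and (ii) are routine, and (iii) takes three steps.

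1. He passes to the ultrapower embedding $j:V\to M$ and quotes the identification of $\mathcal P(\kappa)/J$ with the completion of the quotient forcing $j(\mathbb P)/j[G]$. This is a case of the duality theorem; see Kakuda [2] and Foreman [1].
2. He reorders the iteration $j(\mathbb P)$ so that the coordinates in $j[\chi]$ come first. This requires tracking the earlier coordinates on which each iterand depends. It exhibits the quotient as an iteration over $V[G]$.
3. In $V[G]$, he applies the theorem that a finite support iteration of $\sigma$-centered forcings of length $<(2^{\aleph_0})^+$ is $\sigma$-centered; see Tall [10].

### What is new

The contribution of this note is the direct proof of (iii) in Section 3, which replaces all three steps. We neither compute the quotient algebra nor represent it as an iteration.

The key observation is that a $\kappa$-sequence of one-coordinate conditions is either constant modulo $D$, or avoids the support of any given condition modulo $D$. Constant sequences can be discarded. The others can be amalgamated with any condition of $\mathbb P$, so a density argument in $\mathbb P$ itself suffices. The way an iterand depends on earlier coordinates never enters this argument.

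The forcing is Shelah's, and the distinction between constant and nonconstant sequences corresponds to his distinction between coordinates inside and outside $j[\chi]$. Lemmas 1 and 2 below are the familiar elementary ingredients of the theorem in step 3. The completeness of $J$ goes back to Prikry [6]. Other properties of induced ideals have been treated by related methods. Raghavan and Todorcevic [7, Lemma 38] obtain the $\sigma$-bounded chain condition after a length $\kappa$ iteration of small $\sigma$-linked forcings. Kumar and Raghavan [3, Lemma 3.4] separate constant from nonconstant coordinates to obtain supersaturation in Cohen extensions.

We assume only textbook facts about ccc forcing and finite support iteration [4, Chapters VII–VIII]. Stronger conditions are smaller.

## 2. Two elementary lemmas

Fix $\kappa,D,I,\chi$ as in the theorem.

A *colored forcing* is a preorder on a set $\omega\times\theta$, where $0<\theta<\kappa$, in which every row $\{n\}\times\theta$ is centered. The *color* of $(n,\beta)$ is $n$.

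Every $\sigma$-centered forcing $\mathbb Q$ of cardinality $<\kappa$ has a colored presentation. Write $\mathbb Q=\bigcup_n C_n$ with each $C_n$ nonempty and centered. Choose $\pi:\omega\times\theta\to\mathbb Q$ mapping row $n$ onto $C_n$, and pull the order back along $\pi$. Preimages of dense sets are dense, and images of filters are filters.

A *colored iteration* is a finite support iteration $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\chi\rangle$, with limit $\mathbb P=\mathbb P_\chi$, in which $\dot{\mathbb Q}_\xi$ is forced to be a colored forcing on a ground-model set $\omega\times\theta_\xi$. As usual, we may use elements of these sets in place of names for them. Thus a condition in $\mathbb P_\eta$ is a finite function $p$ with $\operatorname{dom}p\subseteq\eta$ and $p(\xi)\in\omega\times\theta_\xi$. The order is

$$
q\le p\iff \text{for all }\xi\in\operatorname{dom}p:\quad \xi\in\operatorname{dom}q\ \text{ and }\ q{\restriction}\xi\Vdash q(\xi)\le_{\dot{\mathbb Q}_\xi}p(\xi).
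$$

A *letter* is a condition whose domain is a single point. That point is its *position*, and its *color* is the color of its value. Every condition $p$ is a finite union of letters, and $q\le p$ exactly when $q$ is below each of them. Hence, for generic $G$,

$$
p\in G\iff\text{every letter of }p\text{ belongs to }G. \tag{1}
$$

**Lemma 1.** *A finite set of letters has a lower bound in $\mathbb P$, provided that any two of them with the same position have the same color.*

*Proof.* Use induction on the number of positions, the empty case being trivial. Let $\xi$ be the largest position. The letters at earlier positions have a lower bound $q$, and by restricting it we may assume $q\in\mathbb P_\xi$. The values of the letters at $\xi$ lie in one row. So there are $r\le q$ in $\mathbb P_\xi$ and $b\in\omega\times\theta_\xi$ such that $r$ forces $b$ to be below all these values. Then $r\cup\{(\xi,b)\}$ is the required lower bound. ∎

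In particular, $\mathbb P$ is ccc. Indeed, by the $\Delta$-system lemma, among uncountably many conditions there are two with the same colors on their common domain.

The next lemma is a case of the Hewitt–Marczewski–Pondiczery theorem.

**Lemma 2.** *If $|L|\le2^{\aleph_0}$, there is a countable set $H$ of functions $L\to\omega$ such that every finite partial function from $L$ to $\omega$ extends to a member of $H$.*

*Proof.* Assume $L\subseteq2^\omega$. Take all functions $x\mapsto g(x{\restriction}m)$, where $m<\omega$ and $g:2^m\to\omega$. This works because finitely many distinct reals have distinct restrictions to some $m$. ∎

## 3. The countably many filters

**Proposition 3.** *Let $\mathbb P$ be any colored iteration of length $\chi$, and let $G$ be generic. If $2^{\aleph_0}\ge\chi$ in $V[G]$, then (iii) holds in $V[G]$.*

*Proof.* First, $J$ is $\kappa$-complete. Given $\lambda<\kappa$ and a sequence $\langle B_i:i<\lambda\rangle\in V[G]$ of members of $I$, the ccc provides in $V$ a sequence of countable sets $\mathcal B_i\subseteq I$ with $B_i\in\mathcal B_i$. The union of all members of all the $\mathcal B_i$ lies in $I$ and contains every $B_i$.

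Below, "almost all" refers to $D$. A *thread* is a function $f\in V$ from $\kappa$ to the set of letters. Let $L=(\chi^\kappa/D)^V$ be the set of ground-model functions $\kappa\to\chi$ modulo equality almost everywhere. For a thread $f$, define:

- $c(f)\in\omega$, the color of $f(\alpha)$ for almost all $\alpha$;
- $t(f)\in L$, the class of the function sending $\alpha$ to the position of $f(\alpha)$;
- $X_f=\{\alpha<\kappa:f(\alpha)\in G\}$.

Call $f$ *moving* if it is not constant on any member of $D$. Fewer than $\kappa$ letters have their position in a given finite set. So the $\kappa$-completeness of $D$ gives:

$$
\text{if $f$ is moving and $q\in\mathbb P$, then the position of $f(\alpha)$ is outside $\operatorname{dom}q$ for almost all $\alpha$.} \tag{2}
$$

In $V[G]$ we have $|L|\le\chi\le2^{\aleph_0}$. Take $H$ from Lemma 2. For $h\in H$, let $F_h$ consist of the subsets of $\kappa$ that contain a set of the form

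$$
A\cap X_{f_1}\cap\dots\cap X_{f_k}, \tag{3}
$$

where $A\in D$, $k\ge0$, and each $f_i$ is a moving thread with $c(f_i)=h(t(f_i))$. Then $F_h$ includes $D$ and is closed under supersets and finite intersections. We show that

$$
\mathcal P(\kappa)\setminus J=\bigcup_{h\in H}F_h .
$$

**No member of $F_h$ lies in $J$.** Every member of $J$ is disjoint from a member of $D$, so it suffices to show that each set (3) is nonempty. The finite list $A,f_1,\dots,f_k$ belongs to $V$, and $t(f_i)=t(f_l)$ implies $c(f_i)=c(f_l)$. We need nothing more about $h$, so we can argue in $V$.

Let $q\in\mathbb P$. By (2) and the definitions, we can pick $\alpha\in A$ such that:

- each $f_i(\alpha)$ has color $c(f_i)$ and position outside $\operatorname{dom}q$;
- $f_i(\alpha)$ and $f_l(\alpha)$ have different positions whenever $t(f_i)\ne t(f_l)$.

By Lemma 1, the letters of $q$ together with $f_1(\alpha),\dots,f_k(\alpha)$ have a lower bound. Thus the ground-model set

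$$
\{r\in\mathbb P:\ \exists\alpha\in A\ \ \forall i\ \ r\le f_i(\alpha)\}
$$

is dense. Since $G$ meets it, the set (3) is nonempty.

**Every $X\subseteq\kappa$ outside $J$ lies in some $F_h$.** Fix a name $\dot X$ for $X$. In $V$, let $A$ be the set of $\alpha<\kappa$ for which some condition forces $\alpha\in\dot X$. For $\alpha\in A$, enumerate a maximal antichain among such conditions as $p^m_\alpha$ $(m<\omega)$, allowing repetitions. Then

$$
X=\bigcup_{m<\omega}\{\alpha\in A:p^m_\alpha\in G\}.
$$

Since $J$ is countably complete, one of these pieces lies outside $J$. Write it as $Y=\{\alpha\in A:p_\alpha\in G\}$. Then $A\in D$, and $Y$ stays outside $J$ if we shrink $A$ to any smaller member of $D$.

Shrink $A$ so that all the $p_\alpha$ have the same number $k$ of letters. List these as $f_1(\alpha),\dots,f_k(\alpha)$ in order of position, and extend each $f_i$ to a thread. The classes $t(f_1),\dots,t(f_k)$ are distinct. Shrink $A$ again so that each nonmoving $f_i$ is constant on $A$. By (1),

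$$
Y=A\cap X_{f_1}\cap\dots\cap X_{f_k}.
$$

As $Y\neq\emptyset$, the constant value of each nonmoving $f_i$ belongs to $G$. So the nonmoving threads can be omitted from this intersection. Choose $h\in H$ with $h(t(f_i))=c(f_i)$ for all $i$. Then $Y$ has the form (3), and hence $X\in F_h$.

Finally, the images of the $F_h$ in $\mathcal P(\kappa)/J$ are proper filters covering the nonzero elements, so this algebra is $\sigma$-centered. ∎

## 4. Completing the proof of the theorem

It remains to choose a colored iteration that forces (i) and (ii). This is the usual bookkeeping of Solovay and Tennenbaum [9]. We give the details, which also cover singular $\chi$. Note that $\operatorname{cf}\chi>\kappa$ by König's theorem.

**The iteration.** Let $S$ be the set of finite partial functions from $\chi$ to $\omega\times\kappa$. A *code* is a pair $(\theta,R)$ with $0<\theta<\kappa$, $R\subseteq S\times(\omega\times\theta)^2$ and $|R|<\kappa$. For $K\subseteq S$, put

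$$
R[K]=\{(a,b):\exists p\in K\ \ (p,a,b)\in R\}.
$$

There are $\chi$ codes. List them as $(\theta_\xi,R_\xi)$ for $\xi<\chi$, with each code occurring $\chi$ times.

Write $G_\xi$ for the generic filter on $\mathbb P_\xi$. Let $\dot{\mathbb Q}_\xi$ name the set $\omega\times\theta_\xi$ with the relation $R_\xi[G_\xi]$ if this is a colored forcing, and with the preorder making all elements equivalent otherwise. This defines a colored iteration $\mathbb P\subseteq S$. It is ccc and has cardinality $\chi$. We claim that

$$
\text{every colored forcing }\mathbb Q\in V[G]\text{ equals }\mathbb Q_\xi\text{ for }\chi\text{ many }\xi. \tag{4}
$$

Let $\omega\times\theta$ be the underlying set of $\mathbb Q$, and fix a name for its order. For each pair $(a,b)$, choose a maximal antichain among the conditions forcing $a\le b$. These countable antichains give a code $(\theta,R)$ such that $R[G]$ is the order of $\mathbb Q$. Since $\operatorname{cf}\chi>\kappa$, all the conditions used lie in one $\mathbb P_\eta$ with $\eta<\chi$. Being a colored forcing is absolute. So $\mathbb Q_\xi=\mathbb Q$ at every stage $\xi\ge\eta$ at which this code is listed, which proves (4).

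**Clauses (i) and (iii).** There are at most $\chi^{\aleph_0}=\chi$ nice names for reals. By (4), a colored presentation of Cohen forcing is used at $\chi$ stages, and each of these adds a new real. Hence $2^{\aleph_0}=\chi$ in $V[G]$. Proposition 3 now gives (iii).

**Martin's axiom in (ii).** It suffices to consider a colored forcing $\mathbb Q$ on $\omega\times\theta$ and dense sets $\langle E_i:i<\lambda\rangle$ with $\lambda<\operatorname{cf}\chi$. A nice name for $\{(i,a):a\in E_i\}$ involves at most $|\lambda|\cdot|\theta|\cdot\aleph_0<\operatorname{cf}\chi$ conditions. So all the $E_i$ belong to one $V[G_\eta]$ with $\eta<\chi$. By (4), there is $\xi\ge\eta$ with $\mathbb Q_\xi=\mathbb Q$. The filter added at stage $\xi$ is generic over $V[G_\xi]$, so it meets every $E_i$.

**Q-sets.** This is the standard almost disjoint coding argument; see [5]. Work in $V[G]$. A subset of the real line of cardinality $<2^{\aleph_0}$ misses a translate of the rationals, and so embeds in $2^\omega$. It therefore suffices to consider $X\subseteq Y\subseteq2^\omega$ with $|Y|<\kappa$.

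Take as conditions the pairs $(s,u)$ of finite sets $s\subseteq2^{<\omega}$ and $u\subseteq Y\setminus X$. Put $(s',u')\le(s,u)$ if $s'\supseteq s$, $u'\supseteq u$, and no member of $s'\setminus s$ is an initial segment of a member of $u$. Conditions with the same $s$ form a centered set, so this forcing is $\sigma$-centered. Its cardinality is less than $\kappa$. The following sets are dense:

- for $y\in Y\setminus X$, the conditions with $y\in u$;
- for $x\in X$ and $n<\omega$, the conditions with $x{\restriction}m\in s$ for some $m\ge n$.

There are fewer than $\kappa$ of these sets, so some filter meets them all. Let $T$ be the union of the first coordinates of its members. Then

$$
X=\{y\in Y: y{\restriction}m\in T\text{ for infinitely many }m\},
$$

which is a relative $G_\delta$ subset of $Y$. This proves (ii) and completes the proof of the theorem. ∎

Since $\aleph_1<\kappa<\chi$ and cardinals are preserved, $V[G]$ contains both an uncountable Q-set and the ideal that Grinblat asked for.
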